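\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip\par}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\trn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Exact Convergence Rates of Finite Element Spaces
Generated by Subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the approximation order of Catmull-Clark, Doo-Sabin, Loop,
and related subdivision spaces on meshes with extraordinary vertices.
If the underlying splines have order $r$ and $\lambda$ is the largest
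subdominant eigenvalue, then the $W^{k,p}$-distance to a generic smooth
function decays at the exact rate $\max\{\lambda^{2-k+2/p},2^{k-r}\}$ per
level, up to a logarithm when the two numbers coincide. We also derive rates
for Galerkin solutions of second and fourth order equations on subdivision
surfaces, and show that they are exact for the common valences.
\end{abstract}

\section{Introduction}

The accuracy of a conforming finite element method is governed by the
distance between the solution and the trial space. For splines of order $r$
on a regular grid of width $2^{-\ell}$, this distance decays like
$2^{-(r-k)\ell}$ in the norm of $W^{k,p}$. Subdivision extends such splines
to meshes of arbitrary topology. It yields nested subspaces $V_\ell$ of
$H^2=W^{2,2}$, which have been used since \cite{COS} to represent both the
geometry and the unknowns.

At an extraordinary vertex, however, the elements shrink by the subdominant
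eigenvalue $\lambda$ instead of $1/2$, and quadratic polynomials are not
reproduced. Accordingly, experiments show reduced and typically non-integer
orders \cite{JMPR,LMSS}. For instance, \cite{BSM} reports about $1.5$ in
$H^1$ and $2.5$ in $L^2$ for Catmull-Clark elements, where bicubic splines
would give $3$ and $4$. Decreasing $\lambda$ was found to improve the orders
\cite{MaMa,WLZH}. The question of approximation is among the open tasks of
the subject collected in \cite{DPRSY}.

Two earlier results are closest to ours. For Loop's scheme, Arden \cite{Arden}
proved that functions in $H^s$, $s\le3$, can be approximated in $H^k$, $k<s$,
with error $O(\lambda^{(s-k-\varepsilon)\ell})$ for every $\varepsilon>0$.
Here, $\lambda$ is the largest subdominant eigenvalue, and at least $1/2$.
This estimate does not cover quadrilateral schemes, and it cannot detect a
gain from $\lambda<1/2$. In the opposite direction, Takacs \cite{Takacs}
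showed for self-similar planar meshes that the attainable order is limited
by the degree of the polynomials reproduced in the physical domain.
His lower bounds on the error do not show that the limiting orders are attained.

We close this gap for quadrilateral schemes of any degree and for schemes
of Loop type, on planar domains as well as on curved surfaces. For all
valences, we obtain matching upper and lower bounds in $W^{k,p}$, $k\le2$.
They give the precise values of $\lambda$ below which the full order is
recovered. Then we turn to differential equations on subdivision surfaces.
Here, an additional difficulty is that the solution inherits singularities
from the surface, both at the extraordinary vertices and along the knot lines.

Section~\ref{sec:set} describes the spaces and a class of functions adapted
to them. Section~\ref{sec:aux} contains the local estimates and the
regularity theory, from which the rates are derived in
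Section~\ref{sec:res}. The conclusion lists what remains open.

\section{Subdivision spaces and tame functions}
\label{sec:set}

Let $S$ be a closed connected surface glued edge to edge from unit squares
or from unit equilateral triangles. Dyadic refinement yields the
{\em cells} of level $\ell$. The set $E\neq\emptyset$ of {\em extraordinary
vertices} consists of the vertices whose valence $n\ge3$ differs from
$n_0:=4$ or $n_0:=6$, respectively. Near $e\in E$, we identify $S$ with a flat
cone. On it, $|s|$ is the distance from the apex, and $R$ is the rotation by
one sector. We set
\[
 g_{[j]}(s):=g(2^{-j}s),\quad
 \Omega:=\{1\le|s|\le2\},\quad
 \Omega':=\{1/2<|s|<4\},\quad
 \Omega_j:=2^{-j}\Omega .
\]
Throughout, $\ell$ and $j\ge j_0$ are large, and the constants hidden in
$\lesssim$ and $\asymp$ do not depend on them.

In the quadrilateral case, the B-splines of level $\ell$ are the uniform
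tensor product B-splines of bi-degree $r-1\ge2$, and
$\cT:=\{\partial_1^r,\partial_2^r\}$. In the triangular case, they are the
quartic three-direction box splines. Then $r:=4$ and
$\cT:=\{D_1^2D_2^2,D_1^2D_3^2,D_2^2D_3^2\}$, where the $D_i$ are the
derivatives in the mesh directions. A {\em spline} is a function which is
locally a linear combination of B-splines.

We use the following facts, see \cite{BHR}. Splines are $C^{r-2}$, and the
B-splines not vanishing on a cell are linearly independent there.
Polynomials of total degree $<r$ are splines, and so is $t_+^{r-1}$ if $t$ is
an affine function vanishing on a mesh line. On each cell, splines are
annihilated by $\cT$. A polynomial annihilated by $\cT$ has bi-degree $\le r-1$
or total degree $\le4$, respectively.

\begin{definition}
\label{def:V}
Nested spaces $V_0\subset V_1\subset\dots\subset C(S)$ containing the constants
are called {\em subdivision spaces} if the following holds for some $K\ge1$:
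\begin{itemize}
\item[i)] At distance $>K2^{-\ell}$ from $E$, the elements of $V_\ell$ are
splines of level $\ell$. The space $V_\ell$ is spanned by the set $\cB_\ell$ of
all B-splines of level $\ell$ supported in that region, together with finitely
many functions, each supported within distance $2K2^{-\ell}$ of one vertex
$e\in E$.
\item[ii)] For each $e\in E$, there are numbers $0<\mu_e<\lambda_e<1$ and a
homeomorphism $\psi$ from the cone onto $\C\cong\R^2$, which is regular off
the apex and satisfies
\[
 \psi(s/2)=\lambda_e\psi(s),\quad \psi(Rs)=\exp(2\pi i/n)\,\psi(s).
\]
Every $v\in V_\ell$ has an expansion
$v_{[j]}=v(e)+\lambda_e^j L_v\psi+O(\mu_e^j)$, locally uniformly off the apex,
with a real linear map $L_v$.
\end{itemize}
A {\em geometry map} is a function $\bx\in V_0^m$, $m\ge2$, which is an
immersion on $S\setminus E$ and has injective $L_\bx$ at every $e\in E$.
\end{definition}
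This is the standard setting of symmetric stationary subdivision:
$\psi$ is the characteristic map, $\lambda_e$ is the subdominant eigenvalue,
and $\mu_e$ is any number exceeding the moduli of the subsequent eigenvalues.
It comprises the schemes of Catmull-Clark ($r=4$) and Doo-Sabin ($r=3$)
\cite{PR}, that of Loop \cite{Umlauf}, and their tuned variants with a regular
and injective characteristic map. Enlarging $\mu_e$ slightly if necessary, we
assume $\mu_e>\lambda_e^2$ and $\mu_e^2\ne\lambda_e^3$. We write
$\lambda_*:=\max_e\lambda_e$ and drop the index $e$ when the vertex is fixed.

Fix a geometry map $\bx$, and let $S^0$ be the set of points at distance
$>2^{-j_0}$ from $E$. Near $S^0$, the map $\bx$ is a spline of a fixed level.
The same is true for $\psi$ and all $\bx_{[j]}$ on $\{|s|>1/4\}$. We call the
cells of these fixed levels the {\em pieces} of the geometry. Since the degree
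is bounded, the expansion of $\bx$ in ii) holds on each piece with all
derivatives.

At any point of $S$, the projection $\by\in V_0^2$ of $\bx$ to the tangent
plane is a local chart \cite{PR}. At $e\in E$, we center it at $e$ and denote
the normal component of $\bx$ by $\bz$. On compact annuli, the maps
$Y_j:=\lambda^{-j}\by_{[j]}$ converge to an embedding, and they are bounded
in $W^{2,\infty}$ together with their inverses. Hence, as a function of $\by$,
\begin{equation}
\label{eq:z}
 |D\bz|\lesssim|\by|^{\sigma-1},\quad |D^2\bz|\lesssim|\by|^{\sigma-2},
 \quad\text{where } \sigma:=\frac{\log\mu}{\log\lambda}\in(1,2).
\end{equation}
The same bounds hold for any $v\in V_\ell$ after subtracting an affine
function of $\by$. Thus, $V_\ell\subset W^{2,q}$ for some $q>2$, as
known from \cite{RS}.

We define the Sobolev norms $\|\cdot\|_{k,p}$, $k\le2$, by a finite atlas of
such charts, in which each $e\in E$ lies in its own chart and outside the
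closures of the others. We abbreviate $\|\cdot\|:=\|\cdot\|_{0,2}$. Norms with
respect to the flat coordinates of $S$ are written as
$\|\cdot\|_{W^{k,p}(U)}$. The two kinds are equivalent on $S^0$, while
\begin{equation}
\label{eq:scale}
 \|g\|_{k,p,\Omega_j}\lesssim
 \lambda^{(2/p-k)j}\,\|g_{[j]}\|_{W^{k,p}(\Omega)} .
\end{equation}
Following the idea of bent Sobolev spaces \cite{BBCHS}, we let $\trn{g}_U$ be
the sum of $\|g\|_{W^{r-1,p}(U)}$ and the $W^{r,p}$-seminorms of $g$ on the
pieces within $U$.

\begin{definition}
\label{def:tame}
Let $1\le p\le\infty$ and $\lambda_e^2\le\kappa_e<\lambda_e$. A function
$f\in C(S)$ is {\em tame} with factors $\kappa_e$ and bound $M$ if
$\trn{f}_{S^0}\le M$ and if, for each $e\in E$, there is $v_e\in V_0$ such
that $g:=f-v_e$ satisfies
\[
 \trn{g_{[j]}}_{\Omega'}\le M\kappa_e^j,\quad j\ge j_0 .
\]
A quadratic form $Q$ on $\R^2$ is the {\em leading form} of $f$ at $e$ if
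$\kappa_e=\lambda_e^2$ and $\lambda_e^{-2j}g_{[j]}\to Q\circ\psi$ in $W^{r,p}$ on
compact subsets of the open pieces within $\Omega'$.
\end{definition}

\begin{theorem}
\label{thm:smooth}
If $F\in C^r(\R^m)$, then $F\circ\bx$ is tame with factors $\lambda_e^2$ for
every $p$. Its leading form at $e$ is
$Q(\zeta)=\frac12D^2F(\bx(e))(L_\bx\zeta,L_\bx\zeta)$.
\end{theorem}
\begin{proof}
Let $F_1$ be the affine Taylor polynomial of $F$ at $\bx(e)$, and let
$v_e:=F_1\circ\bx$. Then $\lambda^{-2j}g_{[j]}=G_j\circ X_j$ with
\[
 G_j(X):=\lambda^{-2j}(F-F_1)(\bx(e)+\lambda^jX),\quad
 X_j:=\lambda^{-j}(\bx_{[j]}-\bx(e)).
\]
On bounded sets, $G_j$ converges in $C^r$ to $\frac12D^2F(\bx(e))(X,X)$.
The $X_j$ are $C^{r-2}$ and converge smoothly on each piece to $L_\bx\psi$.
\end{proof}

\section{Auxiliary results}
\label{sec:aux}

\begin{lemma}
\label{lem:jump}
Let $U$ be a convex union of cells in a regular mesh, and let
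$q\in C^{r-2}(U)$ be a polynomial of total degree $<r$ on each cell. Then the
jump of $D^{r-1}q$ is constant along each mesh line, and $q$ is a spline.
\end{lemma}
\begin{proof}
Across an edge on the line $t=0$, the polynomials differ by a multiple of
$t^{r-1}$. Around an interior vertex, these differences add up to zero.
The powers $t^{r-1}$ of the two or three lines through the vertex are linearly
independent. Hence, the multiples on opposite edges agree, and $q$ is a
polynomial plus a combination of truncated powers.
\end{proof}

For $b\in\cB_\ell$, choose a cell in its support. Let $c_b(f)$ be the
coefficient of $b$ in the $L^2$-projection of $f$ to the splines on that
cell, and set $If:=\sum_{b\in\cB_\ell}c_b(f)\,b$. We call a cell $\tau$ of level
$\ell$ {\em regular} if its distance from $E$ is at least $K_12^{-\ell}$, with a
sufficiently large constant $K_1$. The other cells form the {\em cores} $Z_e$.

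For regular $\tau$, the supports of all B-splines not vanishing on $\tau$ lie in
a convex union of cells $U_\tau$ of diameter $\lesssim2^{-\ell}$, at distance
$>K2^{-\ell}$ from $E$. If $f$ is a spline on $U_\tau$, then $If=f$ on $\tau$.
For the other cells, let $U_\tau$ be the union of the supports of the
$b\in\cB_\ell$ not vanishing on $\tau$. In both cases,
\begin{equation}
\label{eq:stab}
 |If|_{W^{k,p}(\tau)}\lesssim2^{k\ell}\|f\|_{L^p(U_\tau)} .
\end{equation}
On $W^{r-1,p}(U_\tau)$, the kernel of the cellwise $W^{r,p}$-seminorm consists
of splines by Lemma~\ref{lem:jump}. Thus, for regular $\tau$ and $k\le2$, the
compactness argument of the Bramble-Hilbert lemma yields
\begin{equation}
\label{eq:BH}
 |f-If|_{W^{k,p}(\tau)}\lesssim
 2^{(k-r)\ell}\sum_{\tau'\subset U_\tau}|f|_{W^{r,p}(\tau')} .
\end{equation}

Let $v\in V_\ell$. Since $Ib=b$ for $b\in\cB_\ell$, Property i) shows that
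$v-Iv$ is a sum of elements of $V_\ell$, each supported in a single core.
For any choice of functions $v_e\in V_\ell$, we can therefore define
\[
 \Pi f:=If+\sum_{e\in E}1_{Z_e}\,(v_e-Iv_e)\in V_\ell .
\]
It satisfies
\begin{equation}
\label{eq:Pi}
 f-\Pi f=
 \begin{cases}
 (1-I)f&\text{on regular cells},\\
 (1-I)(f-v_e)&\text{on a fixed neighborhood of }e.
 \end{cases}
\end{equation}
Reproducing affine functions near the vertex is also the basic idea of
\cite{Arden}.

\begin{lemma}
\label{lem:up}
Let $f$ be tame, and let $\Pi f$ be formed with the functions $v_e$ of
Definition~\ref{def:tame}. For $k\le2$, set
$\theta_e:=\kappa_e\lambda_e^{2/p-k}$ and $\eta:=2^{k-r}$. Then
\[
 \|f-\Pi f\|_{k,p,\Omega_j}\lesssim M\,\theta_e^j\,\eta^{(\ell-j)_+},
\]
and the norm on the complement of all these annuli and of $E$ is
$\lesssim M\eta^\ell$.
\end{lemma}
\begin{proof}
The last claim follows from \eqref{eq:BH}. Near $e$, the error is $g-Ig$ with
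$g=f-v_e$. Fix a large integer $c$. If $j\le\ell-c$, then the dilation by $2^j$
maps the relevant sets $U_\tau$ into $\Omega'$, and their cells to cells of level
$\ell-j$ which refine the pieces. So \eqref{eq:BH} gives
\[
 \|(g-Ig)_{[j]}\|_{W^{k,p}(\Omega)}\lesssim M\kappa^j\eta^{\ell-j}.
\]
If $j>\ell-c$, we estimate the two terms separately. The first one is
$\lesssim M\kappa^j$. The second one vanishes unless $j\le\ell+c$. In that case,
it depends only on the values of $g$ on annuli with indices $\ell+O(1)$, and is
$\lesssim M\kappa^\ell$ by \eqref{eq:stab}. Now apply \eqref{eq:scale}.
\end{proof}

To obtain lower bounds for individual functions, we need to know that no
quadratic form at all is reproduced. The proof refines the degree count
of \cite{Reif}.

\begin{lemma}
\label{lem:Q}
For every quadratic form $Q\ne0$, there is $T\in\cT$ such that
$T(Q\circ\psi)$ does not vanish identically on some piece within $\Omega$.
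\end{lemma}
\begin{proof}
Let $\mathcal Q$ be the space of forms violating the claim, and assume
$\mathcal Q\neq\{0\}$. By self-similarity, $\cT$ annihilates $Q\circ\psi$ on
all polynomial pieces of $\psi$ in the cone if $Q\in\mathcal Q$. The space
$\mathcal Q$ is invariant under the rotation by $2\pi/n$. This rotation acts on
$\zeta\bar\zeta,\zeta^2,\bar\zeta^2$ with eigenvalues $1,\exp(\pm4\pi i/n)$.

If $n\ne4$, these are distinct, so that $\cT$ annihilates $\psi\bar\psi$ or
$\psi^2$. Hence, the pieces of $\psi$ have bi-degree $\le(r-1)/2$ in the
quadrilateral case, and total degree $\le2$ in the triangular case.

The valence $n=4$ occurs only in the triangular case, and we claim the same
conclusion. Unless $\zeta\bar\zeta\in\mathcal Q$, the space $\mathcal Q$
contains a product of two independent linear forms. The corresponding
components of $\psi$ are nonconstant on each piece, and their degrees add up to
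at most $4$. So $\psi$ is piecewise cubic, and Lemma~\ref{lem:jump} applies.
A mesh line missing the apex eventually runs parallel to an edge of a sector,
at a fixed positive distance. As the pieces of $\psi$ grow proportionally to
$|s|$, it is eventually not a knot line. Hence, there is no jump anywhere along
it. This means that $\psi$ is a polynomial on each sector. By self-similarity,
it is homogeneous. So both components have the same degree, which is at most $2$.

In all cases, neighboring pieces differ by a multiple of $t^{r-1}$, and
therefore they coincide. Thus, on the unfolded cone, $\psi$ is a single
polynomial in $s,\bar s$, and
\[
 \psi(\exp(2\pi i/n_0)s)=\exp(2\pi i/n)\,\psi(s).
\]
Iteration shows that $n$ divides $n_0$. This leaves $n=3$ and $n_0=6$, where
$\psi$ must be a multiple of $s^2$. Then
$Q\circ\psi=\alpha s^4+\bar\alpha\bar s^4+\beta s^2\bar s^2$, and the operators
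in $\cT$ are $(\xi\partial^2+\bar\xi\bar\partial^2-\partial\bar\partial)^2$ with
$\xi^3=1$. They map $Q\circ\psi$ to
$48\operatorname{Re}(\alpha\xi^2)+12\beta$. This vanishes for all three $\xi$
only if $\alpha=\beta=0$, a contradiction.
\end{proof}

As in \cite{Takacs}, the error is now bounded from below ring by ring.

\begin{lemma}
\label{lem:low}
Let $f$ be tame with leading form $Q\ne0$ at $e$. There are $j_1$ and $c$ such
that, for all $v\in V_\ell$,
\[
 \|f-v\|_{k,p,\Omega_j}\gtrsim\theta_e^j\,\eta^{\ell-j},
 \quad j_1\le j\le\ell-c .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Q}, there is a small closed cell $\Sigma\subset\Omega$,
interior to a piece, on which $T(Q\circ\psi)$ has no zero. Split $\Sigma$ into
cells $\tau$ of side $t:=2^{j-\ell}$. Let $\phi_\tau\ge0$ be a scaled copy of a
fixed bump function, supported inside $\tau$ and with integral $1$. Set
$\Lambda_\tau g:=\int\phi_\tau\,Tg$. This functional annihilates splines, and
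integration by parts gives
$|\Lambda_\tau g|\lesssim t^{-r-2/p}\|g\|_{L^p(\tau)}$.

Let $g=f-v_e$. For any polynomial $\pi$ of degree $<k$, the function
$\pi\circ\by$ belongs to $V_0$. Hence,
$\Lambda_\tau g_{[j]}=\Lambda_\tau(f-v-\pi\circ\by)_{[j]}$. The set
$\by(2^{-j}\tau)$ is a uniformly bi-Lipschitz image of a cell of side
$\lambda^jt$. Choosing $\pi$ according to Poincar\'e's inequality on it, we get
\[
 t^{2/p}|\Lambda_\tau g_{[j]}|\lesssim
 t^{k-r}\lambda^{(k-2/p)j}\,\|f-v\|_{k,p,2^{-j}\tau}.
\]
Take the $\ell^p$-norm over all $\tau$. Averaging is bounded on $L^p$, so the
left-hand side becomes at least
\[
 \lambda^{2j}\bigl(c_1-c_2\|\lambda^{-2j}g_{[j]}-Q\circ\psi\|_{W^{r,p}(\Sigma)}\bigr)
\]
with constants $c_1,c_2>0$. For large $j$, this is $\gtrsim\lambda^{2j}$.
\end{proof}

The remaining lemmas concern differential equations. Here, $p=2$ and
$r\in\{3,4\}$. On a regular mesh, denote by $\mathcal W$ the space of functions
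in $W^{r-2,\infty}$ which are $C^{r-1}$ on each closed cell, with the cellwise
$C^{r-1}$-norm. Smooth functions of first derivatives of splines belong to
$\mathcal W$.

\begin{lemma}
\label{lem:broken}
Let $U'\Subset U$ be bounded open sets in a regular mesh. Let $B$ be a
symmetric, uniformly positive definite matrix function, and let
$B,H\in\mathcal W$. If $g\in H^1(U)$ solves $-\dv(B\nabla g)=\phi+\dv H$, then
\[
 \trn{g}_{U'}\lesssim\|g\|_{L^2(U)}+\|\phi\|_{H^{r-2}(U)}+\|H\|_{\mathcal W}.
\]
The constant depends on $B$ only through its ellipticity and its norm.
\end{lemma}
\begin{proof}
Since $B\in W^{r-2,\infty}$, we have $g\in H^{r-1}_{\rm loc}$ with such a bound
\cite[Theorem 8.10]{GT}. Let $D_*$ be a product of $r-1$ derivatives in mesh
directions, in which every mesh direction occurs.

We claim that $D_*B$ and $D_*H$ are bounded functions. Near an interior point
of an edge, we can apply the tangential derivative last, so that there is no
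singular part. At the vertices, there is none either, because a first
derivative of a bounded function cannot have a part supported in a point.

Write $D_*=D_1D'$. Then $g':=D'g\in H^1_{\rm loc}$ solves
\[
 -\dv(B\nabla g')=D'\phi+\dv G,\quad
 G:=D'H+D'(B\nabla g)-B\nabla g'.
\]
By the product rule and the claim, $D_1G\in L^2_{\rm loc}$. Difference
quotients in the direction $D_1$ therefore yield
$\nabla D_*g\in L^2_{\rm loc}$.

Inside each cell, we may differentiate the equation $r-2$ times. This bounds
$\sum_{a,b}B^{ab}\partial_a\partial_b\partial^\gamma g$ in $L^2$ for
$|\gamma|=r-2$. The symbols $B(\xi,\xi)$ and $D_*(\xi)$ have no common complex
root, and their resultant is bounded away from zero. Hence, the $r+1$ forms
$\xi^\gamma B(\xi,\xi)$ and $\xi_aD_*(\xi)$ span all forms of degree $r$, with
bounded coefficients. Thus, all derivatives of order $r$ are bounded in $L^2$,
cell by cell.
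\end{proof}

Let $\Delta$ be the Laplace-Beltrami operator of the metric induced by $\bx$.
By \eqref{eq:z}, this metric is $W^{1,q}$ in our charts for some $q>2$.
For such coefficients, weak solutions with right-hand side in $L^2$ belong to
$H^2$ \cite[Chapter III]{LU}. So $1-\Delta:H^2(S)\to L^2(S)$ is an isomorphism.

\begin{lemma}
\label{lem:reg}
Let $w\in H^2(S)$ and $u-\Delta u=w$. Then $u$ is tame with factors
\begin{equation}
\label{eq:kappa}
 \kappa_e:=\max\{\lambda_e^2,\ \mu_e^2/\lambda_e\}
\end{equation}
and bound $M\lesssim\|w\|_{2,2}$. If $\mu_e^2<\lambda_e^3$ and $u(e)\ne w(e)$,
then $u$ has a nonzero leading form at $e$.
\end{lemma}
\begin{proof}
Assume $\|w\|_{2,2}=1$. Then $w-u$ is bounded in $H^2\subset C^{0,1/2}$.
On $S^0$, the claim follows from Lemma~\ref{lem:broken}. In the chart at $e$,
the equation reads
\[
 -\dv(A\nabla u)=J(w-u).
\]
Here, $A-\mathrm{Id}$ and $J-1$ are smooth functions of $D\bz$ which vanish to
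second order at $0$. By \eqref{eq:z}, they are $O(|\by|^{2\sigma-2})$, and
$DA=O(|\by|^{2\sigma-3})$.

First, we find an affine function $\pi$ such that $g:=u-\pi\circ\by$ satisfies
$|g_{[j]}|\lesssim\kappa^j$. If $\sigma<3/2$, then $A\in C^{0,2\sigma-2}$ and
$u\in C^{1,2\sigma-2}$ \cite[Section 8.11]{GT}. Since
$\lambda^{2\sigma-1}=\kappa$, the Taylor polynomial of $u$ will do.

If $\sigma>3/2$, then $A$ is Lipschitz, and $u\in W^{2,4}$ locally
\cite[Chapter 9]{GT}. The flat Laplacian of $u$ is $u(e)-w(e)+\varphi$, where
\[
 \varphi:=J(u-w)-(u-w)(e)-(A-\mathrm{Id}):D^2u-(\dv A)\cdot\nabla u .
\]
With $\varepsilon:=\min\{1/2,2\sigma-3\}$, the $L^4$-norm of $\varphi$ on
$\{|\by|<t\}$ is $\lesssim t^{1/2+\varepsilon}$. Following \cite{CZ}, integrate
$\varphi$ against the Newton kernel minus its quadratic Taylor polynomial at
$\by=0$. Summation over dyadic annuli shows that this potential is
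$O(|\by|^{2+\varepsilon})$. It differs from $u$ by a harmonic function and the
term $(u(e)-w(e))|\by|^2/4$. Hence,
\begin{equation}
\label{eq:exp}
 u=\pi+P+O(|\by|^{2+\varepsilon}),
\end{equation}
where $\pi$ is affine and $P$ is a quadratic form with Laplacian $u(e)-w(e)$.

Second, we estimate derivatives. The function $g$ solves
\[
 -\dv(A\nabla g)=J(w-u)+\dv\bigl((A-\mathrm{Id})\nabla\pi\bigr).
\]
Pulled back to $\{1/4<|s|<8\}$, this becomes
$-\dv(B_j\nabla g_{[j]})=\phi_j+\dv H_j$. With $d_j:=|\det DY_j|$, the data are
\begin{align*}
 B_j&=d_j\,DY_j^{-1}A_{[j]}DY_j^{-\rm T},\\
 \phi_j&=\lambda^{2j}d_j\,J_{[j]}\,(w-u)_{[j]},\\
 H_j&=\lambda^jd_j\,DY_j^{-1}(A_{[j]}-\mathrm{Id})\nabla\pi .
\end{align*}
Since $(D\bz)_{[j]}$ has norm $\lesssim(\mu/\lambda)^j$ in $\mathcal W$, we have
$\|H_j\|_{\mathcal W}\lesssim(\mu^2/\lambda)^j$. The $B_j$ are uniformly elliptic
and bounded in $\mathcal W$. By scaling, the functions $(w-u)_{[j]}$ are bounded
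in $H^2$, and they converge in $H^2$ to the constant $(w-u)(e)$. Thus,
$\|\phi_j\|_{H^{r-2}}\lesssim\lambda^{2j}$. Lemma~\ref{lem:broken}, applied on a
finite cover of $\Omega'$, gives $\trn{g_{[j]}}_{\Omega'}\lesssim\kappa^j$.

Finally, let $\mu^2<\lambda^3$. By \eqref{eq:exp}, the functions
$\lambda^{-2j}g_{[j]}$ converge uniformly to $Q\circ\psi$ with
$Q:=P\circ L_\by$. On each piece, the coefficients of their equations converge
smoothly, and the right-hand sides converge in $H^{r-2}$. Interior estimates for
the differences yield convergence in $H^r$ on compact subsets. If
$u(e)\ne w(e)$, then $P\ne0$ and hence $Q\ne0$.
\end{proof}

Define the local mesh size $h$ to be $\lambda_e^j2^{j-\ell}$ on $\Omega_j$ for
$j\le\ell$, to be $\lambda_e^\ell$ on $\Omega_j$ for $j>\ell$, and to be
$2^{-\ell}$ elsewhere. Let $a(u,v):=\int(\nabla u\cdot\nabla v+uv)$, where
gradient and integral refer to the induced metric. The next proof uses a slowly
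varying weight, a device familiar from $L^2$-estimates on graded meshes
\cite{DS}.

\begin{lemma}
\label{lem:L2}
Let $u\in H^1(S)$, and let $u_\ell\in V_\ell$ be its $a$-orthogonal projection.
Then
\[
 \|u-u_\ell\|\lesssim\|u-v\|+\|h\nabla(u-v)\|
 \quad\text{for all } v\in V_\ell .
\]
\end{lemma}
\begin{proof}
First, for every $f\in H^2(S)$, there is a choice of the $v_e$ such that
\begin{equation}
\label{eq:H2}
 \|h^{-1}(f-\Pi f)\|+\|h^{-1}\nabla(f-\Pi f)\|\lesssim\|f\|_{2,2}.
\end{equation}
Indeed, on a regular cell, $(1-I)f=(1-I)(f-\pi\circ\by)$ for any affine $\pi$.
So we can combine \eqref{eq:stab} with Poincar\'e's inequality on
$\by(U_\tau)$. On the core $Z_e$, we do the same with $v_e:=\pi\circ\by$, where
$\pi$ is the best affine approximation on a disc $\{|\by|\le C\lambda^\ell\}$.

Second, we introduce a weight $\omega$. Start with $2^{-\ell}$ times a fixed
positive function which is locally Lipschitz on $S\setminus E$ and equals
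$|s|^{-1-\log_2\lambda_e}$ near $e$. For a large integer $c$, replace this
function on each disc $\{|s|<2^{c-\ell}\}$ by its boundary value. Outside these
discs, $\omega\asymp h$. Everywhere,
\[
 |\nabla\omega|\lesssim2^{-c},\quad
 h/\omega\lesssim\Gamma:=\max\{1,(2\lambda_*)^c\}.
\]
Until the last step, all constants are independent of $c$. Set
\[
 N(f):=\|\omega f\|+\|\omega\nabla f\|,\quad
 N^*(f):=\|\omega^{-1}f\|+\|\omega^{-1}\nabla f\|.
\]

Let $\rho:=u-v$ and $\chi:=u_\ell-v\in V_\ell$. Form
$\tilde\chi:=\Pi(\omega^2\chi)$ with $v_e:=\omega(e)^2\chi$. By \eqref{eq:Pi},
the difference $\omega^2\chi-\tilde\chi$ vanishes on all cells $\tau$ which lie
in one of the discs together with $U_\tau$. The other cells are regular. There,
it equals $(1-I)((\omega^2-\omega_\tau^2)\chi)$, where $\omega_\tau$ is a value of
$\omega$ on $\tau$. On $U_\tau$, we have
$|\omega^2-\omega_\tau^2|\lesssim2^{-c}\omega h$. So \eqref{eq:stab} and the
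inverse inequality for splines give
\[
 N^*(\omega^2\chi-\tilde\chi)\lesssim2^{-c}\|\chi\|,\quad\text{and thus}\quad
 N^*(\tilde\chi)\lesssim N(\chi)+2^{-c}\|\chi\|.
\]
Using $a(\chi,\tilde\chi)=a(\rho,\tilde\chi)$, we obtain
\begin{align*}
 N(\chi)^2
 &\lesssim|a(\chi,\omega^2\chi-\tilde\chi)|+|a(\rho,\tilde\chi)|
 +2^{-c}N(\chi)\|\chi\|\\
 &\lesssim2^{-c}N(\chi)\|\chi\|+N(\rho)\bigl(N(\chi)+2^{-c}\|\chi\|\bigr).
\end{align*}
Hence, $N(\chi)\lesssim N(\rho)+2^{-c}\|\chi\|$, and the error
$d:=u-u_\ell=\rho-\chi$ satisfies
\[
 N(d)\lesssim N(\rho)+2^{-c}(\|\rho\|+\|d\|).
\]

Third, let $f-\Delta f=d$. By orthogonality and \eqref{eq:H2},
\[
 \|d\|^2=a(d,f-\Pi f)\lesssim N(d)\,N^*(f-\Pi f)\lesssim\Gamma N(d)\|d\|.
\]
Since $2^{-c}\Gamma=\max\{2^{-c},\lambda_*^c\}$ tends to $0$, we can fix $c$ such
that the term $\|d\|$ in the bound on $N(d)$ is absorbed. For fixed $c$, we have
$\omega\asymp h\lesssim1$, and the claim follows.
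\end{proof}

\section{Convergence rates}
\label{sec:res}

The bounds on the annuli are combined by means of the elementary relation
\begin{equation}
\label{eq:eps}
 \bigl\|(\theta^j\eta^{\ell-j})_{j=0}^\ell\bigr\|_{\ell^p}
 \asymp\varepsilon_\ell(\theta,\eta):=
 \begin{cases}
 \theta^\ell&\text{if }\theta>\eta,\\
 \ell^{1/p}\eta^\ell&\text{if }\theta=\eta,\\
 \eta^\ell&\text{if }\theta<\eta.
 \end{cases}
\end{equation}
It remains valid if a bounded number of terms is dropped at either end.

\begin{theorem}
\label{thm:main}
Let $k\in\{0,1,2\}$ and $p\in[1,\infty]$ with $(k,p)\ne(2,\infty)$. For
$f=F\circ\bx$ with $F\in C^r(\R^m)$, the following holds:
\begin{itemize}
\item[a)] The error of best approximation satisfies
\[
 \inf_{v\in V_\ell}\|f-v\|_{k,p}\lesssim
 \varepsilon_\ell\bigl(\lambda_*^{2-k+2/p},\,2^{k-r}\bigr).
\]
\item[b)] The reverse inequality holds if, for some vertex with
$\lambda_e=\lambda_*$, the Hessian of $F$ at $\bx(e)$ does not vanish on the
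tangent plane.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:smooth}, $f$ is tame with
$\theta_e=\lambda_e^{2-k+2/p}<1$. Sum the bounds of Lemma~\ref{lem:up} using
\eqref{eq:eps}; the annuli with $j>\ell$ contribute $O(\theta_e^\ell)$. Isolated
points are removable for Sobolev functions in the plane, so this proves a).
Part b) follows in the same way from Lemma~\ref{lem:low}.
\end{proof}
The proof is local. Hence, the theorem remains valid on any union of cells
without extraordinary vertices on its boundary, and $\bx$ needs to be regular
only there. For $m=2$, this covers planar domains. The table lists the exact
orders with respect to $2^{-\ell}$, rounded to two digits. Here, $n$ is the
valence at which $\lambda_*$ is attained, and an asterisk indicates an additional
factor $\sqrt\ell$ in the error.
\[
\begin{array}{l|c|cccc}
 \text{scheme}&\lambda_*&L^2&L^\infty&H^1&H^2\\ \hline
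 \text{Catmull-Clark},\ n=3&0.410&3.86&2.57&2.57&1.29\\
 \text{Catmull-Clark},\ n=5&0.550&2.59&1.73&1.73&0.86\\
 \text{Catmull-Clark},\ n=6&0.580&2.36&1.57&1.57&0.79\\
 \text{Loop},\ n=5&0.452&3.43&2.29&2.29&1.14\\
 \text{Loop},\ n=7&0.531&2.74&1.83&1.83&0.91\\
 \text{Doo-Sabin, any }n&0.5&3^*&2&2^*&1^*
\end{array}
\]
For $r=4$, the full order is attained in $L^2$, $H^1$, and $H^2$ if and only if
\[
 \lambda_*<2^{-4/3}\approx0.397,\quad
 \lambda_*<2^{-3/2}\approx0.354,\quad\text{and}\quad
 \lambda_*<1/4,
\]
respectively. The first threshold matches the value $0.39$ used in \cite{MaMa}.

Now let $r\in\{3,4\}$ and $p=2$. With $\kappa_e$ from \eqref{eq:kappa}, set
\[
 \delta_\ell^{(k)}:=\varepsilon_\ell\bigl(\max_e\kappa_e\lambda_e^{1-k},\,2^{k-r}\bigr),
 \quad k\in\{0,1,2\}.
\]
These are the rates of Theorem~\ref{thm:main} provided that
\begin{equation}
\label{eq:gap}
 \mu_e^2<\lambda_e^3\quad\text{for all }e\in E .
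\end{equation}
With the standard weights, \eqref{eq:gap} can be satisfied for Doo-Sabin with any
valence, for Catmull-Clark with $n\le7$, and for Loop with $4\le n\le9$.

We call $u\in H^2(S)$ with $\Delta u\in H^2(S)$ {\em generic} if
$\Delta u(e)\ne0$ at some vertex with $\lambda_e=\lambda_*$. In both problems
below, this excludes only a closed proper subspace of the data.

\begin{theorem}
\label{thm:second}
Let $w\in H^2(S)$ and $u-\Delta u=w$, and let $u_\ell\in V_\ell$ be the Galerkin
solution. Then, for $k\in\{0,1\}$,
\begin{itemize}
\item[a)] $\|u-u_\ell\|_{k,2}\lesssim\delta_\ell^{(k)}\,\|w\|_{2,2}$;
\item[b)] $\|u-u_\ell\|_{k,2}\asymp\delta_\ell^{(k)}$ if \eqref{eq:gap} holds and
$u$ is generic.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reg}, Lemma~\ref{lem:up} applies to $u$. For $k=1$, part a)
follows from C\'ea's lemma. For $k=0$, we use Lemma~\ref{lem:L2} with $v=\Pi u$.
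On $\Omega_j$, the norm of $h\nabla(u-\Pi u)$ is
$\lesssim M(\kappa\lambda)^j2^{-r(\ell-j)}$ for $j\le\ell$, and
$\lesssim M\lambda^\ell\kappa^j$ for $j>\ell$. Elsewhere, it is
$\lesssim M2^{-r\ell}$. These bounds add up to $M\delta_\ell^{(0)}$, and so do
those for $u-\Pi u$. Part b) follows from Lemmas~\ref{lem:reg} and~\ref{lem:low}.
\end{proof}

For the fourth order problem, we use the form
$a_2(u,v):=\int(u-\Delta u)(v-\Delta v)$. It is bounded and coercive on $H^2(S)$.

\begin{theorem}
\label{thm:fourth}
Let $\phi\in L^2(S)$, let $u\in H^2(S)$ satisfy $a_2(u,v)=\int\phi v$ for all
$v\in H^2(S)$, and let $u_\ell\in V_\ell$ be the Galerkin solution. Then
\begin{itemize}
\item[a)] $\|u-u_\ell\|_{2,2}\lesssim\delta_\ell^{(2)}\|\phi\|$ and
$\|u-u_\ell\|\lesssim(\delta_\ell^{(2)})^2\|\phi\|$;
\item[b)] both rates are exact if \eqref{eq:gap} holds and $u$ is generic.
\end{itemize}
\end{theorem}
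\begin{proof}
We have $u-\Delta u=w$ with $w:=(1-\Delta)^{-1}\phi\in H^2(S)$. So $u$ is tame
with bound $\lesssim\|\phi\|$, and the first estimate follows from
Lemma~\ref{lem:up} and C\'ea's lemma. It holds for every right-hand side in
$L^2$, in particular for $d:=u-u_\ell$. Denoting the corresponding solutions by
$f$ and $f_\ell$, we obtain
\[
 \|d\|^2=a_2(d,f-f_\ell)\lesssim(\delta_\ell^{(2)})^2\,\|\phi\|\,\|d\| ,
\]
which is the second estimate. In case b), Lemma~\ref{lem:low} yields
$\|d\|_{2,2}\gtrsim\delta_\ell^{(2)}$. The lower bound in $L^2$ follows from
$\|d\|_{2,2}^2\lesssim a_2(d,d)=a_2(u,d)=\int\phi\,d$.
\end{proof}
Thus, for $r=4$ and $\lambda_*>1/4$, the Galerkin solution in case b) is not
quasi-optimal in $L^2$. For example, with Catmull-Clark elements and maximal
valence $5$, it converges with order $1.73$, although the space contains
approximations of order $2.59$.

\section{Conclusion}

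The approximation order of subdivision spaces is determined by two numbers, the
order of the underlying splines and the largest subdominant eigenvalue.
Theorem~\ref{thm:main} gives it exactly for all valences. Under condition
\eqref{eq:gap}, Galerkin solutions of the second order problem attain this
order, while those of the fourth order problem attain it in the energy norm but
in general not in $L^2$. Three questions are not answered here.

First, if \eqref{eq:gap} fails, Theorems~\ref{thm:second} and~\ref{thm:fourth}
provide upper bounds only. They involve the factor $\mu^2/\lambda$, which stems
from the curvature of the surface. We have not shown that it is sharp.

Second, all integrals were assumed to be evaluated exactly. It remains to find
out how accurate the quadrature near an extraordinary vertex must be to preserve
the rates.

Third, shell models and volumetric subdivision are not covered. The former
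require a regularity theory for systems whose coefficients contain the unbounded
curvature, and the latter an analysis along extraordinary edges.

\end{document}
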